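\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\whp}{\textbf{whp}}

\title{Saturation Numbers Above the Tur\'an Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat(G,F)$ denote the smallest size of a maximal $F$-free subgraph of a graph $G$. Diskin, Hoshen and Zhukovskii proved that \whp{} $\sat(G(n,p),F)=O(n\ln n)$ for every graph $F$ and every constant $p\in(0,1)$.

We show that a minimum degree condition is enough. For every graph $F$ and every $\eps>0$, \emph{every} $n$-vertex graph $G$ of minimum degree at least $pn$, where $p\ge 1-\frac{1}{\chi(F)-1}+\eps$, satisfies $\sat(G,F)=O\big(n\log_{\frac{1}{1-p}}n\big)$, uniformly in $p$. The degree threshold is best possible for every $F$. If every edge of $F$ lies in a triangle, then the bound has the right order of magnitude throughout this range of $p$. For $p=1-1/n$ it is the linear bound of K\'aszonyi and Tuza.

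We also prove a relative version for subgraphs of pseudorandom graphs of any density. It shows that the $O(n\ln n)$ bound in $G(n,p)$ survives the deletion of up to a $\big(\frac{1}{\chi(F)-1}-\eps\big)$-fraction of the edges at each vertex, which is optimal, and it extends that bound to every $p=p(n)$ at the necessary cost of a factor polynomial in $1/p$.
\end{abstract}

\section{Introduction}
\subsection{Background and main results}
Let $F$ and $G$ be graphs. A spanning subgraph $H$ of $G$ is \textit{$F$-saturated} in $G$ if $H$ is $F$-free, while $H+e$ contains $F$ for every $e\in E(G)\setminus E(H)$. The \textit{saturation number} $\sat(G,F)$ is the least number of edges of such a subgraph. We always assume that $F$ has at least one edge and no isolated vertices, and that $n\ge 2$. The subject goes back to Zykov \cite{Z49} and to Erd\H{o}s, Hajnal and Moon \cite{EHM64}, who determined $\sat(K_n,K_r)$. The basic general result is due to K\'aszonyi and Tuza \cite{KT86}: $\sat(K_n,F)=O(n)$ for every $F$. Other specific hosts, such as complete multipartite graphs \cite{FJPW16,R17}, have been studied as well.

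Kor\'andi and Sudakov discovered that an extra logarithmic factor appears when the host is the binomial random graph.
\begin{thm}[Theorem 1.1 in \cite{KS17}]\label{th: KS}
For every constant $0<p<1$ and every $r\ge 3$, \whp{}\footnote{With probability tending to $1$ as $n\to\infty$.}
\[
\sat(G(n,p),K_r)=(1+o(1))\,n\log_{\frac{1}{1-p}}n.
\]
\end{thm}
Diskin, Hoshen and Zhukovskii then showed that no fixed graph requires a larger order of magnitude. Following them, say that $F$ has \textit{property $(\ntriangleright)$} if there are a colour class $I$, of the largest size that occurs in proper $\chi(F)$-colourings of $F$, and a vertex $v\notin I$ with $N_F(v)\subseteq I$. All bipartite graphs have this property.
\begin{thm}[Theorems 1 and 2 in \cite{DHZ25}]\label{th: DHZ}
For every graph $F$ and every constant $0<p<1$, \whp{} $\sat(G(n,p),F)=O(n\ln n)$. If $F$ has property $(\ntriangleright)$, then \whp{} $\sat(G(n,p),F)=O(n)$.
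\end{thm}
Explicit constants for bipartite $F$ were obtained by Miralaei, Mohammadian, Tayfeh-Rezaie and Zhukovskii \cite{MMTZ23}.

In this paper we ask what the host really has to satisfy for Theorem \ref{th: DHZ} to hold. There is one evident obstacle. If $\chi(F)=r\ge 3$, then the balanced complete $(r-1)$-partite graph is $F$-free, so its saturation number equals its number of edges, $\Theta(n^2)$. Its minimum degree is $\big\lfloor(1-\frac{1}{r-1})n\big\rfloor$. Our first result shows that just above this degree, every host behaves at least as well as the random graph, up to a constant factor.
\begin{theorem}\label{th: degree}
For every graph $F$ with $\chi(F)=r$ and every $\eps>0$, there is a constant $C$ such that the following holds. If $p\ge 1-\frac{1}{r-1}+\eps$ and $G$ is an $n$-vertex graph with $\delta(G)\ge pn$, then
\[
\sat(G,F)\le Cn\log_{\frac{1}{1-p}}n.
\]
If $F$ has property $(\ntriangleright)$, then $\sat(G,F)\le Cn$.
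\end{theorem}
Here $p$ may depend on $n$. For example, the bound is linear for every $F$ as soon as $\delta(G)\ge n-n^{1-c}$ with a fixed $c>0$. This extends the theorem of K\'aszonyi and Tuza.

Our second result replaces the ambient complete graph by a pseudorandom one. A graph $\Gamma$ is \textit{$(p,\beta)$-jumbled} if
\[
\big|e_\Gamma(X,Y)-p|X||Y|\big|\le\beta\sqrt{|X||Y|}\qquad\text{for all }X,Y\subseteq V(\Gamma),
\]
where $e_\Gamma(X,Y)$ counts the adjacent ordered pairs in $X\times Y$. See \cite{KrS06} for background.
\begin{theorem}\label{th: jumbled}
For every graph $F$ with $\chi(F)=r$ and every $\eps>0$, there is a constant $C$ such that the following holds. Let $0<p\le 1$, let $\Gamma$ be a $(p,\beta)$-jumbled graph on $n$ vertices, and let $G$ be a spanning subgraph of $\Gamma$ with $\delta(G)\ge\big(1-\frac{1}{r-1}+\eps\big)pn$. Then
\[
\sat(G,F)\le Cp^{-C}\big(n\ln n+\beta^2\big).
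\]
If $F$ has property $(\ntriangleright)$, then $n\ln n$ may be replaced by $n$.
\end{theorem}
Paley graphs are $(1/2,O(\sqrt n))$-jumbled, so the bound $O(n\ln n)$ holds in them for every $F$. Random graphs are \whp{} $(p,3\sqrt n)$-jumbled, and we obtain the following strengthening of Theorem \ref{th: DHZ}.
\begin{corollary}\label{c: random}
For every graph $F$ with $\chi(F)=r$ and every $\eps>0$, there is a constant $C$ such that the following holds \whp{} for every choice of $p=p(n)\in(0,1]$. The bound
\[
\sat(G,F)\le Cp^{-C}n\ln n
\]
holds for $G=G(n,p)$ and, simultaneously, for all its spanning subgraphs $G$ with $\delta(G)\ge\big(1-\frac{1}{r-1}+\eps\big)pn$. If $F$ has property $(\ntriangleright)$, then the factor $\ln n$ may be omitted.
\end{corollary}
In the language of Sudakov and Vu \cite{SV08}, this determines the local resilience of Theorem \ref{th: DHZ}. Indeed, let $r\ge3$ and let $p$ be constant. Keeping only the edges of $G(n,p)$ that cross a fixed balanced $(r-1)$-partition \whp{} leaves an $F$-free graph of minimum degree $\big(1-\frac1{r-1}-o(1)\big)pn$, whose saturation number is quadratic. A factor polynomial in $1/p$ is also unavoidable (see Section \ref{s: discussion}).

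Behind these results is a bound that holds for all hosts. Fix $r\ge2$. For vertices $x,y$ of an $n$-vertex graph $G$, let $w(x,y)$ be the proportion of the tuples $(z_1,\dots,z_{r-1})\in V(G)^{r-1}$ such that
\[
x,z_1,\dots,z_{r-1}\text{ are pairwise adjacent, and $y$ is adjacent to each of }z_2,\dots,z_{r-1}.
\]
An edge $xy$ is \textit{$\alpha$-robust} if $w(x,y)\ge\alpha$ and $w(y,x)\ge\alpha$. Let $b_{r,\alpha}(G)$ be the number of edges of $G$ that are not $\alpha$-robust.
\begin{theorem}\label{th: all hosts}
For every graph $F$ with $\chi(F)=r$, there is a constant $C$ such that, for every $n$-vertex graph $G$ and every $0<\alpha\le\frac12$,
\[
\sat(G,F)\le b_{r,\alpha}(G)+\alpha^{-C}n\ln n.
\]
If $F$ has property $(\ntriangleright)$, then the factor $\ln n$ may be omitted.
\end{theorem}

Finally, we turn to the sharpness of the bound in Theorem \ref{th: degree}. Its order of magnitude is correct for all $p$ when every edge of $F$ lies in a triangle. In view of Theorem \ref{th: KS}, one might hope for more, namely that $C$ can be replaced by $1+o(1)$, so that the random graph is asymptotically the worst host. This is false even for cliques.
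\begin{theorem}\label{th: lower}
\leavevmode
\begin{enumerate}[(a)]
\item Suppose that every edge of $F$ lies in a triangle. For all large $n$ and all $\frac12\le p\le 1-\frac1n$, there is an $n$-vertex graph $G$ with $\delta(G)\ge pn$ and $\sat(G,F)\ge\frac1{20}\,n\log_{\frac1{1-p}}n$.
\item For every $r\ge6$, there is a constant $p>1-\frac1{r-1}$ such that, for all large $n$, some $n$-vertex graph $G$ with $\delta(G)\ge pn$ has $\sat(G,K_r)\ge 0.18\,r\,n\log_{\frac1{1-p}}n$.
\end{enumerate}
\end{theorem}

\subsection{Main methods and organisation}
Every $F$-free subgraph of $G$ extends to an $F$-saturated one. It therefore suffices to find an $F$-free $H\subseteq G$ all of whose $F$-free supergraphs in $G$ are sparse. This approach comes from \cite{KT86}, and is spelled out in \cite{MMTZ23}. We also use two ideas from the random setting. One is a set of logarithmic size that is joined to the rest of the graph \cite{KS17,DHZ25}. The other is a partition of the vertices into common neighbourhoods of geometrically decreasing sizes \cite{DHZ25}.

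The induction that proves Theorem \ref{th: DHZ} in \cite{DHZ25} needs every $|V(F)|$ vertices to have many common neighbours. Near the Tur\'an density this is guaranteed only for $\chi(F)-1$ vertices. Thus we cannot build parts of $F$ in different places of $G$ and expect to connect them afterwards. We have to build each copy of $F$ around the edge under consideration, while still excluding copies that spread over the whole construction. Since $F$ is arbitrary, its parts may be connected very loosely, and this is the main difficulty.

We deal with it in three steps. We first take many disjoint complete $(r-1)$-partite graphs, called \textit{light gadgets}, whose first part is so small that all of them can be joined to the rest of the graph without creating $F$. Next, each class of the vertex partition receives its own supply of slightly larger \textit{heavy gadgets}, one fewer than $F$ needs. Finally, next to each group of light gadgets, we start building a copy of $F$ on unused vertices, and stop just before a copy of $F$ appears anywhere in the graph. The last step plays the role of the spare components used in \cite{MMTZ23} for disconnected bipartite graphs. A vertex that later gains many suitable neighbours turns a light gadget into a heavy one, and thereby supplies the part that we were unable to add.

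Section \ref{s: lemmas} collects the tools. Section \ref{s: global} contains the construction and the proofs of Theorems \ref{th: jumbled} and \ref{th: all hosts} and of Corollary \ref{c: random}. Theorems \ref{th: degree} and \ref{th: lower} are proved in Section \ref{s: sharp}. Section \ref{s: discussion} describes what our results leave undetermined.

\section{Preliminary lemmas}\label{s: lemmas}
From now on, $G$ is a graph on a set $V$ of $n$ vertices, and
\[
k\coloneqq|V(F)|,\qquad r\coloneqq\chi(F),\qquad t\coloneqq 2k^3,\qquad h\coloneqq(r-1)t.
\]
Constants implicit in $O(\cdot)$ depend only on $F$, and on $\eps$ where it is present. A vertex or a set is \textit{complete} to a set $T$ if each of its vertices is adjacent to all vertices of $T$. Adjacency refers to $G$ unless another graph is named. We use the standard bounds of Chernoff and Hoeffding (see \cite{H63} and \cite[Chapter 2]{JLR00}).

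The first lemma is the well-known convexity argument of Erd\H{o}s \cite{E64}.
\begin{lemma}\label{l: boxes}
Let $A\subseteq V^d$ with $|A|\ge\alpha n^d$. Choose vertices $z_{i,j}$, for $i\in[d]$ and $j\in[t]$, independently and uniformly from $V$. With probability at least $\alpha^{t^d}$, all the tuples $(z_{1,j_1},\dots,z_{d,j_d})$ belong to $A$.
\end{lemma}
\begin{proof}
Start with one random vertex in each coordinate, and replace it by $t$ independent ones, one coordinate at a time. Given the other coordinates, each replacement raises the conditional probability of success to the power $t$. Apply Jensen's inequality at each of the $d$ steps.
\end{proof}

The next two lemmas concern jumbled graphs.
\begin{lemma}\label{l: random jumbled}
For every $p=p(n)$, \whp{} $G(n,p)$ is $(p,3\sqrt n)$-jumbled.
\end{lemma}
\begin{proof}
Fix non-empty sets $X,Y$. Then $e(X,Y)$ is a sum of at most $|X||Y|$ independent variables with values in $[0,2]$, and its mean differs from $p|X||Y|$ by $p|X\cap Y|\le\sqrt{|X||Y|}$. By Hoeffding's inequality, it deviates from its mean by more than $2\sqrt{n|X||Y|}$ with probability at most $2e^{-2n}$. There are at most $4^n$ pairs $X,Y$.
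\end{proof}

\begin{lemma}\label{l: poor}
Let $d\ge1$ and $\eps,p\in(0,1]$, and set $\lambda\coloneqq\eps p^d/2$. Let $G$ be a spanning subgraph of a $(p,\beta)$-jumbled graph $\Gamma$, with $\delta(G)\ge(1-\frac1d+\eps)pn$. For every $1\le j\le d$, the probability that independent uniform vertices $v_1,\dots,v_j$ have fewer than $\lambda n$ common neighbours in $G$ is at most $16d^6\beta^2/(\lambda n)^2$.
\end{lemma}
\begin{proof}
Set $\tau\coloneqq\lambda/(2d^2)$ and $\mu\coloneqq2\beta^2/(\tau n)^2$. Given $W\subseteq V$, let $Z$ be the set of vertices with more than $p|W|+\tau n$ neighbours in $W$ in the graph $\Gamma$. Jumbledness gives $\tau n|Z|\le\beta\sqrt{|Z|n}$, so $|Z|\le\mu n/2$. The same holds for deviations downwards. Hence, if we intersect a fixed set $W$ with the $\Gamma$-neighbourhoods of $i$ independent uniform vertices, one after another, then with probability at least $1-i\mu$ the resulting size is within $i\tau n$ of $p^i|W|$.

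Let $R$ be the graph formed by the edges of $\Gamma$ outside $G$. Apply the above to $W=V$ and $v_1,\dots,v_j$. For each $i\in[j]$, apply it also to $W=V$ and $v_i$ alone, and, conditionally on $v_i$, to $W=N_R(v_i)$ and the other $j-1$ vertices. All these estimates hold with probability at least $1-(j+j^2)\mu\ge1-2d^2\mu$. When they do, $|N_R(v_i)|\le(\frac1d-\eps)pn+\tau n$ for each $i$, and
\[
\Big|\bigcap_{i}N_\Gamma(v_i)\Big|\ge p^jn-j\tau n,\qquad
\Big|N_R(v_i)\cap\bigcap_{i'\ne i}N_\Gamma(v_{i'})\Big|\le\Big(\frac1d-\eps\Big)p^jn+j\tau n.
\]
Subtracting, we find that $v_1,\dots,v_j$ have at least $\eps p^jn-2d^2\tau n\ge\lambda n$ common neighbours in $G$. Finally, $2d^2\mu=16d^6\beta^2/(\lambda n)^2$.
\end{proof}

We now introduce the objects in which the gadgets will be placed. A \textit{frame} is a sequence of $h$ distinct vertices, divided into $r-1$ consecutive \textit{parts} of size $t$, such that any two parts are complete to each other. Its \textit{base} is the union of all its parts except the first. A frame \textit{serves} an ordered pair $(x,y)$ if $x$ is complete to the whole frame and $y$ is complete to its base.

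For $0<\eta<1$, let $\ell=\ell(\eta,n)$ be the least integer with $(1-\eta)^\ell n<1$. Thus
\begin{equation}\label{eq: ell}
1\le \ell\le1+\log_{\frac1{1-\eta}}n\le1+\eta^{-1}\ln n.
\end{equation}
An edge $xy$ is \textit{$\eta$-good} if, for every $U\subseteq V$ with $|U|\le3h\ell$, each of $(x,y)$ and $(y,x)$ is served by at least $\eta n^h$ frames disjoint from $U$.

\begin{lemma}\label{l: cover}
Suppose that $G$ has more than $kn/\eta$ edges that are $\eta$-good. Then, for some $1\le a,b\le\ell$, there are frames $P_1,\dots,P_a,Q_1,\dots,Q_b$, sets $S_1,\dots,S_a$ of size $k$, and sets $B_1,\dots,B_b$, all pairwise disjoint, with the following properties. Let $U$ be the union of all the $P_g$, $S_g$ and $Q_i$, and let $B\coloneqq\bigcup_iB_i$.
\begin{enumerate}[(i)]
\item\label{i: complete} Each $S_g$ is complete to $P_g$, and each $B_i$ is complete to $Q_i$.
\item\label{i: served} For all but at most $kn/\eta$ of the $\eta$-good edges $xy$ disjoint from $U$, each of $(x,y)$ and $(y,x)$ is served by one of $P_1,\dots,P_a$.
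\item\label{i: classes} Every endpoint of an $\eta$-good edge lies in $U\cup B$, and $\sum_{j\ge i}|B_j|\le(1-\eta)^{i-1}n$ for every $i\in[b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose the frames and the sets $S_g$ greedily, and call their vertices \textit{used}. At most $(2h+k)\ell\le3h\ell$ vertices will be used, so the definition of an $\eta$-good edge applies at every step.

Let $E$ be the set of ordered pairs $(x,y)$ such that $xy$ is an $\eta$-good edge, $x$ and $y$ are unused, and no frame chosen so far serves $(x,y)$. Suppose that $|E|>kn/\eta$. By averaging, some frame on unused vertices serves at least $\eta|E|>kn$ pairs of $E$. Take it as the next frame $P_g$. These pairs have more than $k$ distinct first coordinates. Each of them is unused and complete to $P_g$, and in particular lies outside $P_g$. Let $S_g$ consist of $k$ of them, update $E$, and repeat. Since $(1-\eta)^\ell n^2<n$, this stops after at most $\ell$ steps, and \ref{i: served} follows.

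Next, let $W$ be the set of endpoints of $\eta$-good edges. While $W\neq\varnothing$, averaging gives a frame $Q_i$ on unused vertices to which at least $\eta|W|$ vertices of $W$ are complete. Move these vertices from $W$ to $B_i$. After $i$ steps $|W|\le(1-\eta)^in$, so there are at most $\ell$ steps. At the end, delete the vertices of $U$ from all the sets $B_i$.
\end{proof}

\section{Global bounds}\label{s: global}
All our upper bounds follow from the two lemmas below. In both, $0<\eta<1$ is arbitrary, $\ell=\ell(\eta,n)$, and $e_\eta(G)$ denotes the number of edges of $G$ that are not $\eta$-good. Both are trivial if $G$ has at most $kn/\eta$ edges that are $\eta$-good. We therefore assume otherwise, and use the objects and the notation of Lemma \ref{l: cover}. Note that $|U|=O(\ell)$.

We start with the simpler lemma, which adapts the construction for property $(\ntriangleright)$ from \cite{DHZ25}.
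\begin{lemma}\label{l: linear}
If $F$ has property $(\ntriangleright)$, then $\sat(G,F)\le e_\eta(G)+O(n/\eta+\ell^2)$.
\end{lemma}
\begin{proof}
Let $I$ and $v$ be as in property $(\ntriangleright)$. Let $F_1$ be the component of $F$ containing $v$, and set $J\coloneqq F_1-I-v$. The graph $J$ is $(r-1)$-colourable, so each $Q_i$ contains a copy $J_i$ of $J$. Also, $G[P_1\cup S_1]$ contains a copy $F^*$ of the possibly empty graph $F-V(F_1)$. Let $H$ consist of $F^*$, the graphs $J_i$, and all edges between $J_i$ and $B_i$ for $i\in[b]$.

No graph $H[V(J_i)\cup B_i]$ contains $F_1$. Indeed, a copy of $F_1$ there would have more than $|I\cap V(F_1)|$ vertices in the independent set $B_i$, and its other vertices would span an $(r-1)$-colourable graph. Recolouring $F_1$ accordingly would give an $r$-colouring of $F$ with a class larger than $I$. Consequently, an embedding of $F$ in $H$ would have to map all components of $F$ that contain a copy of $F_1$ into components of $F^*$ that contain a copy of $F_1$. The latter have fewer vertices in total, so $H$ is $F$-free.

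Let $H'\supseteq H$ be $F$-saturated in $G$. A vertex $y\notin V(F^*)\cup V(J_i)$ has fewer than $k$ neighbours in $B_i$ in $H'$, since otherwise $y$, these neighbours, $J_i$ and $F^*$ would contain $F$, with $y$ in the role of $v$. There are $O(n+\ell^2)$ edges that meet $F^*$, lie inside $U$, or join some $J_i$ to $B_i$. By Lemma \ref{l: cover}\ref{i: classes}, every other $\eta$-good edge of $H'$ joins some $B_i$ to a vertex of $U\cup\bigcup_{j\ge i}B_j$ outside $V(F^*)\cup V(J_i)$. The number of such edges is at most
\[
\sum_{i=1}^bk\big(|U|+(1-\eta)^{i-1}n\big)=O(\ell^2+n/\eta).\qedhere
\]
\end{proof}

The next lemma is the heart of the paper.
\begin{lemma}\label{l: main}
For every graph $F$, we have $\sat(G,F)\le e_\eta(G)+O\big(n\ell/\eta+\ell^{2k+2}\big)$.
\end{lemma}

\subsection{Proof of Lemma \ref{l: main}}
\paragraph{Two parameters of $F$.}
A \textit{layout} is a proper colouring $V(F)=V_0\sqcup V_1\sqcup\dots\sqcup V_{r-1}$. Its \textit{pieces} are the components of $F-V_0$, and the \textit{weight} of a piece is the number of its vertices in $V_1$. Let $s$ be the least integer such that in some layout all pieces have weight at most $s$, and call such layouts \textit{admissible}. Since $\chi(F)=r$, no colour class of a layout is empty, so $s\ge1$.

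In an admissible layout, a piece is \textit{heavy} if its weight is $s$, and \textit{light} otherwise. A \textit{cluster} is a component of the graph obtained from $F$ by deleting all light pieces. So a cluster is a union of heavy pieces and vertices of $V_0$. Let $m$ be the least integer such that in some admissible layout every cluster contains at most $m$ heavy pieces. By the minimality of $s$, every admissible layout has a heavy piece, so $1\le m\le k-1$. Fix an admissible layout attaining $m$.

A \textit{light gadget} is a complete $(r-1)$-partite graph with parts of sizes $s-1,k,\dots,k$. A \textit{heavy gadget} is one with parts of sizes $s,k,\dots,k$. Every light piece embeds in a light gadget, and every heavy piece embeds in a heavy gadget. Empty parts are allowed. In particular, when $r=2$, a light gadget has no vertices and a heavy gadget is a single vertex.

\paragraph{Placing the gadgets.}
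In each frame $P_g$, choose $k$ light gadgets and $k$ heavy gadgets, all disjoint. Call these heavy gadgets \textit{reserved}. Let $L$ be the set of vertices of the chosen light gadgets in all the frames $P_g$. In each frame $Q_i$, choose disjoint graphs $\Pi_i^0,\Pi_i^1,\dots,\Pi_i^{k+1}$, each a disjoint union of $m-1$ heavy gadgets. There is enough room, as $2k^2\le t$ and $(k+2)(m-1)k\le t$. We use the same symbols for these graphs and their vertex sets.

We split each $B_i$ into a main part $B_i^0$ and small sets $B_i^1,\dots,B_i^{k+1}$ that can stand in for it. Start with $B_i^0=B_i$ and the other sets empty, and go through all $T\subseteq L$ with $|T|\le k$, including $T=\varnothing$. If at least $k(k+1)$ vertices of the current $B_i^0$ are complete to $T$, move $k$ of them to each of $B_i^1,\dots,B_i^{k+1}$. Otherwise, move all vertices of $B_i^0$ that are complete to $T$ to $B_i^1$. At the end, the following holds for every such $T$:
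\begin{equation}\label{eq: stand in}
\parbox{0.8\linewidth}{if some vertex of $B_i^0$ is complete to $T$, then each of $B_i^1,\dots,B_i^{k+1}$ contains at least $k$ vertices that are complete to $T$.}
\end{equation}
Let $M\coloneqq B\setminus\bigcup_iB_i^0$ be the set of moved vertices. Then
\begin{equation}\label{eq: moved}
|M|\le b\,k(k+1)(|L|+1)^k=O(\ell^{k+1}).
\end{equation}

Let $H_0$ be the spanning subgraph of $G$ that consists of
\begin{itemize}
\item the edges of the chosen light gadgets, and all edges of $G$ between $L$ and $B$;
\item for all $i\in[b]$ and $0\le j\le k+1$, the edges of $\Pi_i^j$ and all edges between $\Pi_i^j$ and $B_i^j$.
\end{itemize}
The vertices of the sets $S_g$ and of the reserved gadgets are isolated in $H_0$.

\begin{claim}\label{c: free}
$H_0$ is $F$-free.
\end{claim}
\begin{proof}
Suppose that $H_0$ contains a copy of $F$. Each of its vertices lies in $B$ or in a non-reserved gadget. Give colour $0$ to those in $B$, and colour $c$ to those in the $c$-th part of a gadget. This is a layout of $F$. There are no edges of $H_0$ between different gadgets, so each piece lies in one gadget, and the layout is admissible.

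A heavy piece of this layout occupies the whole first part of a heavy gadget. Hence distinct heavy pieces lie in distinct heavy gadgets, and every cluster avoids $L$. A cluster is connected, so it lies in a single set $\Pi_i^j\cup B_i^j$. It thus contains at most $m-1$ heavy pieces, contrary to the definition of $m$.
\end{proof}

\paragraph{Unfinished copies of $F$.}
From now on, pieces and clusters refer to the fixed layout. For a cluster $D$, let $E_D$ be the set of edges of $F$ with an endpoint in $D$. Every edge of $F$ lies inside a light piece or belongs to exactly one $E_D$, and the edges of $E_D$ meet no cluster other than $D$.

For each $g\in[a]$, fix an embedding $\phi_g$ of $F$ in $G[P_g\cup S_g]$ that maps $V_0$ into $S_g$, the light pieces into distinct light gadgets, and the heavy pieces into distinct reserved gadgets. The images of the edges inside light pieces already belong to $H_0$.

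Starting from $H_0$, do the following for $g=1,\dots,a$ in turn. Go through the clusters $D$ in some order, adding $\phi_g(E_D)$ to the current graph as long as the result is $F$-free. Since $\phi_g(F)$ is a copy of $F$, we must reach a cluster $D_g$ that cannot be added. Record a copy $F_g$ of $F$ that its addition would create, and move on to $g+1$ without adding any further edges for this $g$.

Let $H$ be the final graph. It is $F$-free by Claim \ref{c: free} and the construction, and it differs from $H_0$ only inside the sets $P_g\cup S_g$. Moreover, for each $g$:
\begin{enumerate}[(F1)]
\item\label{i: copy} $F_g\subseteq H+\phi_g(E_{D_g})$, and $F_g$ has at most $k-1$ vertices outside $\phi_g(D_g)$;
\item\label{i: isolated} the vertices of $\phi_g(D_g)$ are isolated in $H$.
\end{enumerate}
We have no control over where the rest of $F_g$ lies. The sets $B_i^j$ with $j\ge1$ allow us to move it out of the way.

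\begin{claim}\label{c: closed}
Let $H'$ be an $F$-free graph with $H\subseteq H'\subseteq G$. Let $g\in[a]$ and $i\in[b]$, and let $y\in B\setminus V(F_g)$ be complete to the base of $P_g$. Then fewer than $k$ vertices of $B_i^0$ are both complete to $P_g$ and adjacent to $y$ in $H'$.
\end{claim}
\begin{proof}
Suppose that $X$ is a set of $k$ such vertices, and write $D=D_g$.

We first move $F_g$ away from $\Pi_i^0\cup B_i^0$. By \ref{i: copy}, there is $j\in[k+1]$ such that $\Pi_i^j\cup B_i^j$ is disjoint from $V(F_g)\cup\{y\}$. Replace the vertices of $F_g$ in $\Pi_i^0$ by their images under an isomorphism $\Pi_i^0\to\Pi_i^j$. Replace each vertex $x$ of $F_g$ in $B_i^0$ by a vertex of $B_i^j$ that is complete to $N_{F_g}(x)\cap L$. By \eqref{eq: stand in}, these vertices can be chosen to be distinct. Every edge of $F_g$ that meets $\Pi_i^0\cup B_i^0$ lies in $\Pi_i^0$, joins $\Pi_i^0$ to $B_i^0$, or joins $B_i^0$ to $L$. In each case it is replaced by an edge of $H_0$. We obtain a copy
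\[
F'\subseteq H+\phi_g(E_D)
\]
of $F$ that avoids $\Pi_i^0\cup B_i^0\cup\{y\}$ and has at most $k-1$ vertices in $L$.

We now find a substitute for $\phi_g(D)$ in $H'$. One of the $k$ light gadgets in $P_g$, say $\Lambda$, is disjoint from $F'$. Since $y\in B$ is complete to the base of $P_g$, adding $y$ to the first part of $\Lambda$ gives a heavy gadget in $H$. Together with the $m-1$ gadgets of $\Pi_i^0$, we have $m$ disjoint heavy gadgets, all complete to $X$ in $H'$. These gadgets and $X$ are disjoint from $F'$. As $D$ contains at most $m$ heavy pieces, there is an embedding $\psi$ of $D$ in $H'$ that maps $D\cap V_0$ into $X$ and the heavy pieces of $D$ into distinct gadgets among these $m$.

In $F'$, replace every vertex of the form $\phi_g(u)$, where $u\in D$, by $\psi(u)$. By \ref{i: isolated}, the only edges affected belong to $\phi_g(E_D)$. An edge of $E_D$ either lies inside $D$, or joins $D\cap V_0$ to a light piece. Edges of the first kind are mapped into $H'$ by $\psi$. Edges of the second kind become edges between $X$ and the light gadgets of $P_g$, and these belong to $H_0$ because $X\subseteq B$ is complete to $P_g$. The unaffected edges of $F'$ belong to $H$. Hence $H'$ contains $F$, a contradiction.
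\end{proof}

\paragraph{Counting the edges.}
Let $H'\supseteq H$ be $F$-saturated in $G$. Set aside the following edges of $H'$:
\begin{itemize}
\item those that are not $\eta$-good, at most $e_\eta(G)$ in number;
\item those that meet $U\cup\bigcup_gV(F_g)$, which number $O(n\ell)$;
\item the at most $kn/\eta$ exceptions in Lemma \ref{l: cover}\ref{i: served};
\item those inside $M$, which number $O(\ell^{2k+2})$ by \eqref{eq: moved}.
\end{itemize}
Every remaining edge has both endpoints in $B$, and at least one outside $M$. We can therefore name its endpoints $x,y$ so that $x\in B_i^0$ and $y\in M\cup\bigcup_{j\ge i}B_j$ for some $i$. The pair $(x,y)$ is served by some $P_g$. By Claim \ref{c: closed}, there are fewer than $k$ choices of $x$ once $i$, $g$ and $y$ are given. So the number of remaining edges is at most
\[
\sum_{i=1}^b ak\big(|M|+(1-\eta)^{i-1}n\big)=O\big(\ell^{k+3}+n\ell/\eta\big).
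\]
This proves Lemma \ref{l: main}.\qed

\subsection{Proofs of Theorems \ref{th: jumbled} and \ref{th: all hosts}}
\begin{proof}[Proof of Theorem \ref{th: all hosts}]
Set $\eta\coloneqq\frac12\alpha^{t^{r-1}}$. By \eqref{eq: ell}, $\ell=O(\eta^{-1}\ln n)$. If $4h^2\ell/n>\eta$, then $n=O(\eta^{-2}\ln n)$, and so $n=O(\eta^{-4})$. In this case $G$ has only $O(\eta^{-4}n)$ edges, which suffices.

Otherwise, let $xy$ be an $\alpha$-robust edge, and let $U\subseteq V$ with $|U|\le3h\ell$. By Lemma \ref{l: boxes} with $d=r-1$, a uniformly random sequence in $V^h$ has all the adjacencies required of a frame serving $(x,y)$ with probability at least $2\eta$. It has a repeated entry or an entry in $U$ with probability at most $(h^2+3h^2\ell)/n\le\eta$. The same applies to $(y,x)$. Thus every $\alpha$-robust edge is $\eta$-good, and $e_\eta(G)\le b_{r,\alpha}(G)$.

Now apply Lemmas \ref{l: linear} and \ref{l: main}, noting that $n\ell/\eta=O(\eta^{-2}n\ln n)$ and $\ell^2\le\ell^{2k+2}=O(\eta^{-2k-2}n)$. Since $\alpha\le\frac12$, all constant factors can be absorbed into $\alpha^{-C}$.
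\end{proof}

\begin{proof}[Proof of Theorem \ref{th: jumbled}]
We may assume that $\eps\le1$. Set $d\coloneqq r-1$ and $\lambda\coloneqq\eps p^d/2$. Call a tuple of vertices \textit{poor} if it has fewer than $\lambda n$ common neighbours in $G$. Let $z_1,\dots,z_d$ be independent uniform vertices. For $(x,y)\in V^2$, let $f(x,y)$ be the probability that at least one of the $d$ tuples
\[
(x,y,z_2,\dots,z_i)\quad(1\le i\le d-1),\qquad(x,z_2,\dots,z_d)
\]
is poor. Each of them has length at most $d$. By Lemma \ref{l: poor}, $\sum_{x,y}f(x,y)=O(\beta^2/\lambda^2)$. Hence $f(x,y)\le\lambda^d/(2d)$ for all but $O(\beta^2\lambda^{-d-2})$ pairs.

Consider a pair $(x,y)$ that satisfies this inequality, and write $f=f(x,y)$. Let $q_i$ be the probability that $z_2,\dots,z_i$ are pairwise adjacent common neighbours of $x$ and $y$. Then $q_1=1$, and
\[
q_{i+1}\ge\lambda(q_i-f)\quad(1\le i\le d-1),\qquad w(x,y)\ge\lambda(q_d-f).
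\]
It follows that $w(x,y)\ge\lambda^d-df\ge\lambda^d/2$. With $\alpha\coloneqq\lambda^d/2$, we conclude that $b_{r,\alpha}(G)=O(\beta^2\lambda^{-d-2})$, and Theorem \ref{th: all hosts} gives both bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c: random}]
The statement about subgraphs follows from Theorem \ref{th: jumbled} and Lemma \ref{l: random jumbled}. It remains to consider $G(n,p)$ itself. If $p\ge n^{-1/2}$, then \whp{} its minimum degree is $(1-o(1))pn$, so it is covered by the statement about subgraphs with $\eps=\frac{1}{2(r-1)}$. If $p<n^{-1/2}$, then it has at most $n^2\le p^{-2}n$ edges.
\end{proof}

\section{Sharp bounds}\label{s: sharp}
\subsection{Proof of Theorem \ref{th: degree}}
We may assume that $\eps\le\frac12$. Set $\gamma\coloneqq1-p$. Since $\delta(G)\le n-1$, we have $\gamma\ge1/n$ and $\log_{1/\gamma}n\ge1$. By increasing $C$, we may therefore assume that $n$ is large.

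Any at most $r-1$ vertices of $G$ have at least $(1-(r-1)\gamma)n\ge\eps n$ common neighbours. Given an edge $xy$, choose $z_2,\dots,z_{r-1}$ in turn, each a common neighbour of $x$, $y$ and the earlier choices. Then choose a common neighbour $z_1$ of $x,z_2,\dots,z_{r-1}$. This shows that every edge is $\eps^{r-1}$-robust. By Theorem \ref{th: all hosts}, $\sat(G,F)=O(n\ln n)$, and $\sat(G,F)=O(n)$ if $F$ has property $(\ntriangleright)$. This proves the second assertion, and it proves the first one when $\gamma\ge(2h)^{-4}$.

Suppose now that $\gamma<(2h)^{-4}$. Here we apply Lemma \ref{l: main} with $\eta$ close to $1$. Set
\[
\theta\coloneqq\max\{\gamma,n^{-1/2}\}\le(2h)^{-4},\qquad\eta\coloneqq1-\sqrt\theta\ge\tfrac12.
\]
By \eqref{eq: ell},
\[
\ell\le1+2\log_{1/\theta}n=1+2\max\{\log_{1/\gamma}n,\,2\}\le5\log_{1/\gamma}n=O(\ln n).
\]
Let $x,y\in V$, and let $U\subseteq V$ with $|U|\le3h\ell$. For a uniformly random sequence in $V^h$ to be a frame that serves $(x,y)$ and avoids $U$, it needs at most $2h+\binom h2\le3h^2$ adjacencies, each of which fails with probability at most $\gamma$. It also needs its entries to be distinct and to lie outside $U$. For large $n$, the probability of failure is therefore at most
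\[
3h^2\gamma+\frac{h^2+3h^2\ell}{n}\le4h^2\theta\le\sqrt\theta.
\]
So every edge of $G$ is $\eta$-good. Since $\ell^{2k+2}=O(n)$, Lemma \ref{l: main} gives $\sat(G,F)=O(n\ell)=O(n\log_{1/\gamma}n)$.\qed

\subsection{Proof of Theorem \ref{th: lower}}
Both parts use the domination argument from \cite{KS17}: in a random graph, a small set cannot dominate the neighbourhood of a vertex outside it.

\paragraph{Part (a).}
If $H$ is $F$-saturated in $G$, then the endpoints of every edge of $G$ outside $H$ have a common neighbour in $H$. Set $\gamma\coloneqq1-p$. If $\gamma\le n^{-1/10}$, take $G=K_n$. Then $H$ is connected, so $e(H)\ge n-1\ge\frac1{20}n\log_{1/\gamma}n$.

If $\gamma>n^{-1/10}$, take $G\sim G(n,1-\gamma/2)$. By Chernoff's bound, \whp{} $\delta(G)\ge pn$. Set $u\coloneqq\lfloor\frac12\log_{2/\gamma}n\rfloor$. Fix a vertex $x$ and a set $T\not\ni x$ with $|T|\le u$. Independently of the others, each vertex $y\notin T\cup\{x\}$ is adjacent to $x$ and has no neighbour in $T$ with probability at least $\frac12(\gamma/2)^u\ge\frac12n^{-1/2}$. There are $\exp(O(\ln^2n))$ choices of $x$ and $T$, so \whp{} such a vertex $y$ exists for all of them. Fix $G$ with these properties.

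If $d_H(x)\le u$ for some $x$, then taking $T=N_H(x)$ gives an edge $xy$ of $G$ outside $H$ whose endpoints have no common neighbour in $H$. Hence $\delta(H)\ge u+1$. Since $\gamma\le\frac12$,
\[
e(H)\ge\frac n4\log_{2/\gamma}n\ge\frac n8\log_{1/\gamma}n.
\]

\paragraph{Part (b).}
Split $V$ into $r$ parts whose sizes differ by at most one. Let $G$ contain each edge between different parts independently with probability $q\coloneqq1-r^{-2}$. We have
\[
1-q\Big(1-\frac1r\Big)=\frac1r+\frac1{r^2}-\frac1{r^3}<\frac1{r-1}.
\]
So we may fix $p$ with $1-\frac1{r-1}<p<q(1-\frac1r)$, and \whp{} $\delta(G)\ge pn$.

Set $u\coloneqq\lfloor0.49\log_rn\rfloor$, so that $(1-q)^u\ge n^{-0.98}$. Fix a vertex $x$, a part $W\not\ni x$, and a set $T\subseteq W$ with $|T|\le u$. The number of vertices outside $W$ that are adjacent to $x$ and have no neighbour in $T$ is binomial with mean $\Omega(n^{0.02})$. By Chernoff's bound and a union bound, \whp{} it is at least $n^{0.01}$ for all choices of $x$, $W$ and $T$. Fix $G$ with these properties, and let $H$ be $K_r$-saturated in $G$.

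Every $K_r$ in $G$ meets every part. So if $y\notin W$ is adjacent to $x$ and has no neighbour in $N_H(x)\cap W$, then $xy$ lies in no $K_r$ of $H+xy$, and hence $xy\in E(H)$. Consequently, each vertex $x$ either has $d_H(x)\ge n^{0.01}$, or has more than $u$ neighbours in $H$ in each of the other $r-1$ parts. For large $n$, using $\frac1{1-p}>r-1$, we get
\[
e(H)\ge0.245(r-1)\,n\log_rn\ge0.245(r-1)\frac{\ln(r-1)}{\ln r}\,n\log_{\frac1{1-p}}n.
\]
For $r\ge6$, the coefficient is at least $0.245\cdot\frac56\cdot\frac{\ln5}{\ln6}\,r>0.18r$.\qed

\section{Discussion and open problems}\label{s: discussion}
Theorems \ref{th: degree} and \ref{th: lower} determine the largest order of magnitude of $\sat(G,F)$ among hosts of a given minimum degree above the Tur\'an density, whenever every edge of $F$ lies in a triangle. They do not determine the leading constant. We have also not addressed the questions of \cite{DHZ25} about the leading constant in $G(n,p)$ and about which graphs $F$ have a linear saturation number there. By Theorem \ref{th: lower}(b), the constant for general hosts must grow with the chromatic number, but it might depend on nothing else about $F$.
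\begin{question}
Let $r\ge3$ and let $1-\frac1{r-1}<p<1$ be a constant. Is there $c=c(r,p)$ such that $\sat(G,F)\le(c+o(1))\,n\ln n$ for every fixed $F$ with $\chi(F)=r$ and all $n$-vertex graphs $G$ with $\delta(G)\ge pn$?
\end{question}

The constant in Theorem \ref{th: degree} must also depend on $\eps$. Take $K_{n/2,n/2}$ and cover each side by disjoint cliques of size $j$. The resulting graph $G$ has minimum degree $n/2+j-1$. Let $H$ be $K_3$-saturated in $G$, and let $X,Y$ be two of these cliques, on opposite sides. If $H$ had fewer than $j$ edges between $X$ and $Y$, then some $x\in X$ and $y\in Y$ would meet none of them, and $xy$ could be added without creating a triangle. Hence $\sat(G,K_3)\ge n^2/(4j)$. In particular, the bound $O(n\ln n)$ can fail when $\eps=o(1/\ln n)$.

Finally, the exponent of $1/p$ in Corollary \ref{c: random} cannot be bounded independently of $F$. Let $r\ge3$ and $p=n^{-2/(r+1)}/\ln n$. The expected number of copies of $K_r$ in $G(n,p)$ is $o(pn^2)$, and every edge that lies in no such copy belongs to every $K_r$-saturated subgraph. So \whp{}
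\[
\sat(G(n,p),K_r)=\big(\tfrac12+o(1)\big)pn^2=np^{-(r-1)/2+o(1)}.
\]
The exponent that our proof gives is much larger than $(r-1)/2$. Kor\'andi and Sudakov \cite{KS17} raised the problem of non-constant $p$ for cliques, and the following version makes sense for all graphs.
\begin{question}
Given $F$, what is the infimum of the numbers $c$ such that \whp{} $\sat(G(n,p),F)=O(p^{-c}n\ln n)$ for every $p=p(n)$?
\end{question}

\end{document}
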